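\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\thr}{th}

\begin{document}

\title{Non-Vertex-Balanced Factors without Collapsing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Gerke and McDowell: if
some vertex of a graph $H$ lies in no densest subgraph, then the threshold for
an $H$-factor in $G(n,p)$ is $n^{-1/m(H)}$. The proof uses no collapsing of
subgraphs, no multigraph or multipartite model, no concentration inequality and
no earlier result on factors.
\end{abstract}

\section{Introduction}

We begin with an informal account of the result and the method. Johansson, Kahn
and Vu \cite{JKV} conjectured the threshold for an $H$-factor in a random graph
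for every fixed $H$, and Gerke and McDowell \cite{GM} proved the conjecture
when $H$ has a vertex $v$ lying in no densest subgraph. We reprove their
theorem. The idea is to take a uniformly random $H$-factor of the complete
graph and to choose the edge set $R$ that is most likely, relative to its size,
to be contained in it. Maximality makes the rest of the factor so evenly spread
that a sparse random graph can supply it. Symmetry shows that $R$ can be taken
to avoid every copy of $v$. So $R$ leaves a positive fraction of the vertices
unused, and can be found in the random graph beforehand. One counting lemma
serves both to find $R$ and to complete it.

Turning to the definitions, let $H$ be a fixed graph with $h$ vertices and
$e_H\geq1$ edges, and let $n$ be a large multiple of $h$. An
\emph{$H$-factor} of a graph on $[n]=\{1,\dots,n\}$ consists of $n/h$
vertex-disjoint copies of $H$ in that graph. In the random graph $G(n,p)$ the
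pairs of $[n]$ appear as edges independently with probability $p$. A function
$\thr_H(n)$ is a \emph{threshold} for an $H$-factor if $G(n,p)$ has one with
probability tending to $1$ (w.h.p.) when $p=\omega(\thr_H(n))$, and with
probability tending to $0$ when $p=o(\thr_H(n))$.

The \emph{density} of a graph $F$ with two or more vertices is
\[d(F)=\frac{|E(F)|}{|V(F)|-1}.\]
With $F$ ranging over such subgraphs of $H$, put
\[m(H)=\max_F d(F),\qquad m(v,H)=\max_{F:\,v\in V(F)}d(F).\]
Both numbers are positive, since $F=H$ is allowed. We call $H$
\emph{non-vertex-balanced} if $m(v,H)<m(H)$ for some vertex $v$. For example,
the disjoint union of a $K_4$ and a triangle has $m(H)=2$, while $m(v,H)=3/2$
at the vertices of the triangle.

The study of these thresholds began with perfect matchings \cite{ER}.
Ruci\'nski \cite{R} showed that $n^{-1/m(H)}$ is the threshold for covering all
but a small fixed fraction of the vertices by disjoint copies of $H$. Alon and
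Yuster \cite{AY} obtained a full factor at this threshold when $H$ has minimum
degree below $m(H)$, a condition that fails in the example above. The case of
\emph{strictly balanced} $H$, in which every proper subgraph is less dense than
$H$, was settled in \cite{JKV}, and there a power of $\log n$ appears. The
following is the main result of \cite{GM}.

\begin{theorem}\label{main}
For every non-vertex-balanced graph $H$,
\[\thr_H(n)=\Theta\bigl(n^{-1/m(H)}\bigr).\]
\end{theorem}

The proof in \cite{GM} has three parts. It embeds the densest subgraphs by the
Alon--Yuster theorem, collapses them to obtain a sparser multigraph, and then
reworks the entropy argument of \cite{JKV} in a multipartite random multigraph.
Today the third part could be replaced by a spread estimate in that model,
together with the theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP},
for which short proofs are known \cite{PP,TV}. That route would still need the
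first two parts and the multigraph model. We keep the two-round plan of
\cite{AY,GM} but remove all three of these. Our second round is the following
statement, which holds for every $H$.

\begin{theorem}\label{completion}
Let $v$ be a vertex of $H$, and let $G_0$ be a graph on $[n]$ containing $n/h$
vertex-disjoint copies of $H-v$. If
\[p=\omega\bigl(n^{-1/m(v,H)}\log n\bigr),\]
then $G_0\cup G(n,p)$ has an $H$-factor with probability $1-o(1)$, uniformly
in $G_0$.
\end{theorem}

The logarithm is needed in general, as one sees by taking $H=K_2$ and $G_0$
empty. It does no harm in Theorem~\ref{main}, because $m(v,H)<m(H)$ leaves a
power of $n$ to spare.

Maximising a ratio to obtain a spread distribution is a device from work on
sunflowers \cite{ALWZ}. The closest use to ours is by T.~Tran
\cite[Lemma~3.1]{T}, who applies it to a uniformly random copy of a graph. The
new step here is Lemma~\ref{core}, which locates a maximiser inside the copies
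of $H-v$ and takes the place of collapsing.

\section{Preliminaries}

We need two lemmas, both versions of known results. We prove both, so no
citation is used in the argument.

A random subset $A$ of a finite set $X$ is \emph{$q$-spread} if
$\Pr(T\subseteq A)\leq q^{|T|}$ for all $T\subseteq X$. We write $X_p$ for the
random subset containing each element independently with probability $p$. The
first lemma is a form of the spread theorem of \cite{FKNP}, which grew out of
\cite{ALWZ}. Its proof is in Section~\ref{sec:spread}.

\begin{lemma}\label{spread}
Let $A$ be a $q$-spread random subset of $X$ that never has more than $\ell$
elements. Let $k$ be a positive integer and $0<p\leq1$. With probability at
least
\[1-\sum_{t>\ell/2^k}(4kq/p)^t,\]
where $t$ runs over integers, some possible value of $A$ has at most $\ell/2^k$
elements outside $X_p$.
\end{lemma}

We apply it with $X=E(K_n)$, identifying graphs on $[n]$ with their edge sets,
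so that $X_p=G(n,p)$. For $b>0$ put
\[q_b=(9h^2/n)^{1/b},\]
and assume that $n\geq9h^2$. The second lemma is a standard count of
embeddings; compare \cite[Proposition~1.17]{KMP}.

\begin{lemma}\label{symmetry}
Let $U\subseteq[n]$ with $|U|\geq n/h$. Let $A$ be a random graph on $[n]$
whose components have at most $h$ vertices, and whose distribution is invariant
under all permutations of $U$. If $T$ is a set of edges inside $U$ whose
nontrivial components have density at most $b$, then
\[\Pr(T\subseteq A)\leq q_b^{|T|}.\]
\end{lemma}

\begin{proof}
Ignoring isolated vertices, suppose that $T$ has $c$ components and $c+r$
vertices. Then $c\leq r$ and $|T|\leq br$. With $u=|U|$, the number of
injections $V(T)\to U$ is
\[u(u-1)\cdots(u-c-r+1)\geq(u!)^{(c+r)/u}\geq(u/3)^{c+r}.\]
By invariance, each of them maps $T$ into $A$ with probability
$\Pr(T\subseteq A)$. Whatever $A$ is, at most $u^ch^r$ of them do so: once one
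vertex from each component of $T$ has been placed, every other vertex has at
most $h$ possible images. Hence
\[\Pr(T\subseteq A)\leq u^ch^r(3/u)^{c+r}\leq(9h/u)^r\leq(9h^2/n)^r
\leq q_b^{|T|}.\qedhere\]
\end{proof}

\section{Theorem \ref{main}}

Here we deduce Theorem~\ref{main} from Theorem~\ref{completion}, whose proof
follows in Section~\ref{sec:completion}. Write $m=m(H)$. The first round is an
instance of Ruci\'nski's theorem \cite{R}, and it follows from
Lemma~\ref{spread} with a constant $k$.

\begin{lemma}\label{firstround}
There is a constant $C=C(H)$ such that, for each vertex $v$ of $H$, w.h.p.\
$G(n,Cn^{-1/m})$ contains $n/h$ vertex-disjoint copies of $H-v$.
\end{lemma}

\begin{proof}
Let $A$ be the edge set of a uniformly random collection of
$s=\lfloor n/(h-1)\rfloor$ vertex-disjoint copies of $H-v$ in $K_n$. For large
$n$ we have $s\geq n/h+n/h^2$. If $\Pr(T\subseteq A)>0$, then every component
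of $T$ is isomorphic to a subgraph of $H$. So Lemma~\ref{symmetry}, with
$U=[n]$, shows that $A$ is $q_m$-spread.

Fix an integer $k$ with $2^k\geq h^2e_H$. Apply Lemma~\ref{spread} with
$\ell=e_Hn$ and $p=8kq_m$, which has the form $Cn^{-1/m}$. Its failure
probability is at most $\sum_{t>\ell/2^k}2^{-t}=o(1)$. Thus w.h.p.\ $G(n,p)$
contains all but at most $\ell/2^k\leq n/h^2$ edges of some $s$ disjoint copies
of $H-v$. Each missing edge belongs to just one copy, so at least $n/h$ copies
are complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $v$ with $m(v,H)<m$, and let $G_0$ and $G_1$ be independent copies of
$G(n,Cn^{-1/m})$. By Lemma~\ref{firstround}, w.h.p.\ $G_0$ contains $n/h$
disjoint copies of $H-v$. Since
\[n^{-1/m}=\omega\bigl(n^{-1/m(v,H)}\log n\bigr),\]
Theorem~\ref{completion} shows that w.h.p.\ $G_0\cup G_1$ has an $H$-factor.
This union is distributed as $G(n,p')$ with $p'\leq2Cn^{-1/m}$. By
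monotonicity, $G(n,p)$ has an $H$-factor w.h.p.\ whenever $p\geq2Cn^{-1/m}$.

For the lower bound, take $F\subseteq H$ with $d(F)=m$, and let $f=|V(F)|$. An
$H$-factor contains $n/h$ distinct copies of $F$. If $p=o(n^{-1/m})$, the
expected number of copies of $F$ in $G(n,p)$ is at most
\[n^fp^{m(f-1)}=n(np^m)^{f-1}=o(n).\]
By Markov's inequality, w.h.p.\ there is then no $H$-factor.
\end{proof}

\section{Theorem \ref{completion}}\label{sec:completion}

Let $v$ and $G_0$ be as in the theorem, and put $q=q_{m(v,H)}$. Let $A$ be the
edge set of a uniformly random $H$-factor of $K_n$. For $R\subseteq E(K_n)$
define
\[w(R)=q^{-|R|}\Pr(R\subseteq A).\]
This weight does not change when the vertices are permuted. If $w(R)>0$ and $T$
is disjoint from $R$, then
\begin{equation}\label{ratio}
\Pr(T\subseteq A\mid R\subseteq A)=q^{|T|}\,\frac{w(R\cup T)}{w(R)}.
\end{equation}

\begin{lemma}\label{core}
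The maximum of $w$ over all subsets of $E(K_n)$ is attained at a subset of
$G_0$.
\end{lemma}

\begin{proof}
Let $R^*$ be any maximiser. As $w(R^*)\geq w(\emptyset)=1$, it lies in some
$H$-factor of $K_n$. In each copy of $H$ in this factor, mark one vertex
playing the role of $v$. Let $U$ be the union of the vertex sets of those
components of $([n],R^*)$, trivial or not, that contain a marked vertex. Then
$|U|\geq n/h$. Split $R^*$ into the set $T$ of its edges inside $U$ and the set
$R$ of its edges disjoint from $U$.

Each nontrivial component of $T$ lies in a single copy of $H$ and contains the
marked vertex of that copy, so its density is at most $m(v,H)$. Every
permutation of $U$ fixes $R$, and therefore preserves the distribution of $A$
conditional on $R\subseteq A$. Lemma~\ref{symmetry}, applied to this
conditional distribution, gives
\[\Pr(T\subseteq A\mid R\subseteq A)\leq q^{|T|}.\]
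By \eqref{ratio} this says that $w(R^*)\leq w(R)$, so $R$ is also a maximiser.

No edge of $R$ meets a marked vertex, so $R$ lies in $n/h$ disjoint copies of
$H-v$. Some permutation of $[n]$ carries these onto the given copies in $G_0$,
and the image of $R$ is the required maximiser.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{completion}]
Let $R\subseteq G_0$ be the maximiser from Lemma~\ref{core}. Let $B$ have the
distribution of $A\setminus R$ conditional on $R\subseteq A$. If $T$ meets $R$,
then $\Pr(T\subseteq B)=0$. Otherwise \eqref{ratio} and the maximality of
$w(R)$ give $\Pr(T\subseteq B)\leq q^{|T|}$. So $B$ is $q$-spread.

Apply Lemma~\ref{spread} to $B$ with $\ell=e_Hn$ and
$k=\lfloor\log_2\ell\rfloor+1$. Then $\ell/2^k<1$, and $kq/p=o(1)$ by the
assumption on $p$. Hence, with probability at least
\[1-\sum_{t\geq1}(4kq/p)^t=1-o(1),\]
the graph $G(n,p)$ contains a possible value of $B$ in full. Together with
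$R\subseteq G_0$, this forms an $H$-factor. The bound does not depend on $G_0$.
\end{proof}

\section{Proof of Lemma \ref{spread}}\label{sec:spread}

The proof is the minimal fragment argument of Park and Pham \cite{PP}, with
simplifications in the manner of P.~Tran and Vu \cite{TV} and of B.~Park and
Vondr\'ak \cite{PV}. As in \cite{MNSZ}, we work with a random sample from the
spread distribution.

Let $\rho=p/k$, and let $W_1,\dots,W_k$ be copies of $X_\rho$, independent of
each other and of $A$. Put $\ell_i=\ell/2^i$. For $0\leq i\leq k$, call
$S\subseteq X$ an \emph{$i$-patch} if $|S|\leq\ell_i$ and
$S\cup W_1\cup\dots\cup W_i$ contains some possible value of $A$. The union of
all the $W_i$ is distributed as $X_{p'}$ with $p'\leq p$, so it suffices to
bound the probability that no $k$-patch exists. Since $A$ is itself a
$0$-patch, in that case one of the events
\[\mathcal E_i=\{A\text{ contains an $(i-1)$-patch but no $i$-patch}\},
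\qquad 1\leq i\leq k,\]
must occur.

Fix $i$ and condition on $W_1,\dots,W_{i-1}$. This determines the
$(i-1)$-patches, and $A$ and $W_i$ remain independent with their original
distributions. For $Z\subseteq X$, let $I(Z)$ be the intersection of all the
$(i-1)$-patches contained in $Z$, with $I(Z)=\emptyset$ if there are none. Then
$I(Z)\subseteq Z$ and $|I(Z)|\leq\ell_{i-1}$.

If $\mathcal E_i$ occurs, choose an inclusion-minimal $T\subseteq A$ such that
$W_i\cup T$ contains an $(i-1)$-patch. Each such patch contains all of $T$,
since an element that it missed could be removed from $T$. Also $|T|>\ell_i$,
as otherwise $T$ would be an $i$-patch. Thus
\begin{equation}\label{witness}
T\subseteq A,\qquad T\subseteq I(W_i\cup T),\qquad \ell_i<|T|\leq\ell_{i-1}.
\end{equation}

We take a union bound over such sets. For a fixed $T$ of size $t$, the set
$W_i\cup T$ has the distribution of $W_i$ conditional on $T\subseteq W_i$.
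Since $I(W_i)\subseteq W_i$, it follows that
\[\Pr\bigl(T\subseteq I(W_i\cup T)\bigr)
=\rho^{-t}\Pr\bigl(T\subseteq I(W_i)\bigr).\]
So for $\ell_i<t\leq\ell_{i-1}$, the expected number of $t$-sets satisfying
\eqref{witness} is at most
\[\Bigl(\frac q\rho\Bigr)^t\sum_{|T|=t}\Pr\bigl(T\subseteq I(W_i)\bigr)
=\Bigl(\frac q\rho\Bigr)^t\,\E\binom{|I(W_i)|}{t}
\leq\Bigl(\frac{4q}\rho\Bigr)^t,\]
where the last step uses $|I(W_i)|\leq2\ell_i<2t$. This bound holds for every
outcome of $W_1,\dots,W_{i-1}$, and the intervals $(\ell_i,\ell_{i-1}]$ are
disjoint. Therefore
\[\sum_{i=1}^k\Pr(\mathcal E_i)\leq\sum_{t>\ell_k}(4kq/p)^t,\]
which proves the lemma.\qed

\section{Conclusion}

The only property of an edge that we have used is that it joins at least two
vertices and moves with them under permutations. The same proof therefore gives
Theorem~\ref{main} for uniform hypergraphs, with the same definition of
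density. It also applies to digraphs, in the model where each ordered pair is
an arc independently, if components are taken without regard to direction.

The hypothesis $m(v,H)<m(H)$ entered only once, to absorb the logarithm in
Theorem~\ref{completion}. Without it, the argument gives the known bound
$\thr_H(n)=O(n^{-1/m(H)}\log n)$ for every $H$ (see \cite{FKNP,KMP}). It does
not give the exact factor $(\log n)^{1/e_H}$ for strictly balanced graphs,
which was obtained in \cite{JKV} and extended to multipartite multigraphs and
to digraphs in \cite{GM}. Those finer results are not needed for
Theorem~\ref{main}.

\end{document}
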